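\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NeS}{\mathsf{NeS}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

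\title{Recognition of Leaf Powers on Trees of Prescribed Shape:\\ a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a leaf power iff it has a NeS model, that is, a representation as the intersection graph of balls in a tree with edge lengths. Bergougnoux et al.\ [WG 2022] gave a polynomial-time recognition algorithm for the case where the tree is a star, and Dupr\'e la Tour et al.\ [SODA 2026] proved NP-completeness when the tree is unrestricted. We determine the complexity for every class of trees. Recognition is in P if the trees of the class have at most two branching nodes, of which at most one has degree above a constant. For every other class it is NP-hard. In fact, it is NP-hard to distinguish graphs with a NeS model on one fixed tree with five leaves from graphs that are not leaf powers. We also show that it is NP-complete to decide whether a graph has a leaf root whose internal nodes induce a subdivided star, a case that was expected to be polynomial.
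\end{abstract}

\section{Introduction}

Leaf powers come from phylogenetics, where Nishimura, Ragde and Thilikos~\cite{NRT} used them to model the relation ``closely related'' between species. A \emph{leaf root} of a graph $G$ is an edge-weighted tree with leaf set $V(G)$ in which two leaves are within distance $1$ exactly when they are adjacent in $G$. A \emph{leaf power} is a graph with a leaf root, and it is a $k$-leaf power if all weights can be taken equal to $1/k$. By results of Brandst\"adt et al.~\cite{BHMW} and of Bibelnieks and Dearing~\cite{BD}, the leaf powers are also the intersection graphs of balls in trees with edge lengths. Such a representation is called a \emph{NeS model}, and we call its tree the \emph{host}.

Lafond~\cite{Lafond23} showed that $k$-leaf powers can be recognized in polynomial time for each fixed $k$. Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} then proved that recognizing leaf powers is NP-complete, by a reduction that puts no bound on the size or shape of the tree. The effect of the shape had been studied by Bergougnoux, H{\o}gemo, Telle and Vatshelle~\cite{BHTV}. They obtained polynomial-time recognition for graphs with a NeS model on a star, and for \emph{linear leaf powers}, where the internal nodes of the leaf root induce a path. They proposed hosts with two internal nodes as a next case. They also expected a polynomial-time algorithm for leaf roots whose internal nodes induce a subdivided star.

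In this paper we classify all classes of hosts (Theorem~\ref{thm:dichotomy}). Call a node \emph{branching} if its degree is at least~$3$. Recognition is in P if there is a constant $d$ such that every host in the class has at most two branching nodes, and at most one node of degree more than $d$. It is NP-hard for every other class.

The positive part concerns double stars with arbitrarily many legs at one node and $q$ legs at the other. We recognize their graphs in time $n^{O(q)}$ (Theorem~\ref{thm:algo}). The star theorem of~\cite{BHTV} is the case $q=1$. Our starting point is the elimination order used there, called a good permutation. We show that a clique tree shaped like a double star can be realized by balls as soon as each of its two branching nodes has such an order. No compatibility between the two orders is required. To search for the clique tree we guess the cliques at the branching nodes and cover the remaining components by chains, as Chaplick et al.~\cite{CTVZ} do for intersection graphs of arbitrary subtrees. The two elimination orders are built during the same search, which is made possible by a lemma of Nevries and Rosenke~\cite{NR15,NR16} on clique intersections.

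The negative part consists of two reductions. One handles double stars with both degrees unbounded (Theorem~\ref{thm:hard2}). The other shows that it is NP-hard to distinguish graphs with a NeS model on the smallest tree with three branching nodes from graphs that are not leaf powers (Theorem~\ref{thm:hard3}). This strengthens the hardness of leaf power recognition from~\cite{DLN}. It contrasts with arbitrary subtrees, for which every fixed host is tractable~\cite{CTVZ}. The idea of making a graph impose rankings of distances appears in~\cite{DLN}, and that of forcing two paths of the tree to be disjoint appears in~\cite{NR16,Lafond17}.

Finally we turn to leaf roots. For every $k\geq 1$, it is NP-complete to decide whether a graph has a leaf root whose internal nodes induce a tree with at most $k$ branching nodes (Theorem~\ref{thm:roots}). Unless $\mathrm{P}=\mathrm{NP}$, the linear case $k=0$ is thus the only tractable one, and the algorithm expected in~\cite{BHTV} for $k=1$ does not exist.

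\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$.

\smallskip\noindent{\bf Graph.}
Graphs are finite, simple and non-empty, and $n$ is the number of vertices of the input graph. For $C\subseteq V(G)$, the set $N(C)$ consists of the vertices outside $C$ with a neighbor in $C$. To \emph{double} a vertex is to add a true twin of it.

\smallskip\noindent{\bf NeS model.}
We view a tree with positive edge lengths as a metric space $\cT$ that includes the interior points of the edges. The path between two points $p,p'$ is $[p,p']$ and its length is $d(p,p')$. A NeS model of $G$ on $\cT$ gives each vertex $v$ a center $c_v\in\cT$ and a radius $r_v\geq0$ such that, for $u\neq v$,
\begin{equation}\label{eq:adj}
uv\in E(G)\iff d(c_u,c_v)\leq r_u+r_v .
\end{equation}
We put $f_v(p)=r_v-d(c_v,p)$. The \emph{ball} of $v$ is $B_v=\{p : f_v(p)\geq0\}$, and \eqref{eq:adj} says that $G$ is the intersection graph of the balls. By the Helly property, the balls of a clique have a common point.

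Once the tree is fixed and the centers are made nodes, \eqref{eq:adj} is a system of weak and strict linear inequalities with integer coefficients. Hence real and rational values define the same graphs. For the same reason, recognition is in NP when the host is fixed or has a bounded number of branching nodes; compare~\cite{Hogemo,DLN}.

The value of $f_x-f_y$ at a point depends only on its projection on $[c_x,c_y]$, and it decreases from $c_x$ to $c_y$. This gives the following fact.

\begin{fact}\label{fact:half}
If the set $\{p : f_x(p)>f_y(p)\}$ is non-empty, then it is connected and contains $c_x$. In particular, if $f_x(p)>f_y(p)$ and $f_x(c)\leq f_y(c)$, then $p$ and $c_x$ lie in the same component of $\cT-c$.
\end{fact}

\noindent{\bf Host.}
For a class $\cH$ of trees, each with at least one edge, $\NeS(\cH)$ is the class of graphs with a NeS model on a member of $\cH$, for some edge lengths. Subdividing edges does not change this class. By \eqref{eq:adj}, a model on a subtree is also a model on the whole tree. We may therefore treat the pendant edges, called \emph{legs}, as being as long as we need.

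For $p,q\geq 1$, the \emph{double star} $S_{p,q}$ has two adjacent nodes $a$ and $b$, called \emph{hubs}, with $p$ legs at $a$ and $q$ legs at $b$. If $h$ is a hub, $\bar h$ is the other one. Up to subdivision, every tree with at most two branching nodes is some $S_{p,q}$ with $p\geq q$. An index $\infty$ means that the number of legs is unrestricted. Thus $\NeS(S_{\infty,1})$ is the class of graphs with a star NeS model.

\smallskip\noindent{\bf Clique path.}
A clique path of a graph is an ordering of its maximal cliques in which those containing any given vertex are consecutive. A chordal graph has at most $n$ maximal cliques, and we can test chordality and list them in polynomial time~\cite{RTL}. A clique path with one or two prescribed ends can be found in polynomial time, if it exists, by a consecutive-ones test~\cite{BL}: for each prescribed end, require that all the other cliques be consecutive. Leaf powers are strongly chordal (see~\cite{BHMW}), so the next fact applies to them.

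\begin{fact}[Nevries and Rosenke~\cite{NR15,NR16}]\label{fact:two}
In a strongly chordal graph, the intersection of any non-empty family of maximal cliques is the intersection of at most two of them.
\end{fact}

\section{Double star NeS model}

We first characterize $\NeS(S_{p,q})$ without reference to lengths, and then turn the characterization into an algorithm.

\begin{definition}[Decomposition]
A \emph{$(p,q)$-decomposition} of $G$ is a tree $T$ with a clique $X_t$ of $G$, called a \emph{bag}, at each node $t$, satisfying:
\begin{enumerate}
\item $T$ consists of a path between two distinct hubs $a$ and $b$, called the \emph{middle}, with at most $p$ paths attached at $a$ and at most $q$ at $b$, called \emph{legs}.
\item Every maximal clique is a bag, and the nodes whose bags contain a given vertex form a subtree.
\end{enumerate}
It is \emph{reduced} if the bags are distinct maximal cliques, except that $X_a=X_b$ is allowed when $ab$ is an edge.
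\end{definition}

\begin{definition}[Good decomposition]
An ordering $(x_1,\dots,x_s)$ of $X_h$ is a \emph{good permutation} at the hub $h$ if, for every $i\in[s]$, the nodes whose bags contain $x_i$ but not all of $\{x_i,\dots,x_s\}$ lie in a single component of $T-h$. A decomposition is \emph{good} if both hubs have a good permutation.
\end{definition}

\begin{theorem}\label{thm:char}
A graph is in $\NeS(S_{p,q})$ iff it has a good reduced $(p,q)$-decomposition.
\end{theorem}

\begin{proof}
($\Rightarrow$) Take a NeS model on $S_{p,q}$. The nodes of $T$ are the hubs and, for each maximal clique, one point common to its balls. The bag of a node is the set of vertices whose balls contain it. Order $X_h$ by non-decreasing $f_x(h)$. By Fact~\ref{fact:half}, a node whose bag contains $x$ but misses a later vertex lies in the component of $\cT-h$ containing $c_x$. So we have a good decomposition.

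As long as there are adjacent nodes $s,t$ with $X_s\subsetneq X_t$, replace $X_s$ by $X_t$. This preserves goodness at each hub $h$. Indeed, if $s\neq h$, the new bag equals $X_h$ or already occurs in the same component of $T-h$. If $s=h$, the new vertices of $X_h$ occur in only one component of $T-h$, and we put them first in the permutation. When the process stops, all bags are maximal cliques, since otherwise it would apply somewhere on the path from a bag to a maximal clique containing it. Finally we contract edges with equal bags, as long as the edge does not join $a$ to $b$. The result is good and reduced.

\medskip
($\Leftarrow$) Take a good reduced decomposition with middle $t_0=a,t_1,\dots,t_k=b$, and let $Y$ be the union of the bags of the middle. For the duration of the proof we add two \emph{empty legs} at each hub, which end at the hub itself. Let $i$ be a leg at $h$ and let $x\in Y$. Walk from $\bar h$ to the end of $i$, and let $\rho_i(x)\geq 0$ be the number of steps to the last bag containing $x$. For $x\in U\subseteq Y$, we say that $x$ \emph{sticks out of $U$ on $i$} if $\rho_i(x)>\rho_i(y)$ for some $y\in U$.

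\begin{claim}\label{claim:star}
For every hub $h$ and non-empty $U\subseteq Y$, some $x\in U$ sticks out of $U$ on no leg at $h$, or on at most one leg in total.
\end{claim}
\begin{claimproof}
If $U\not\subseteq X_h$, a vertex of $U$ whose bags are farthest from $h$ sticks out on no leg at $h$. Otherwise, let $x$ be the first vertex of $U$ in a good permutation at $h$. If $x$ sticks out on a leg $i$, then the bag defining $\rho_i(x)$ contains $x$ but not $U$. This bag lies on $i$ if $i$ is at $h$, and in the component of $T-h$ containing $\bar h$ otherwise. So if $x$ sticks out on a leg at $h$, it sticks out on no other leg.
\end{claimproof}

The two given permutations may be unrelated. We replace them by two orders that fit together. Given linear orders $<_a$ and $<_b$ on $Y$, say that $x$ \emph{needs} a leg $i$ at $h$ if $x$ sticks out of $\{y : y\geq_h x\}$ on $i$.

\begin{claim}\label{claim:orders}
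There are linear orders $<_a$ and $<_b$ on $Y$ such that every vertex needs at most one leg, and if $x$ needs a leg at $h$, then $x<_h y$ implies $x<_{\bar h}y$.
\end{claim}
\begin{claimproof}
We build $<_a$ from its least element, by repeatedly picking a vertex from the set $W$ of remaining vertices. If some vertex sticks out of $W$ on at most one leg, pick it. Otherwise, by Claim~\ref{claim:star}, the set $M$ of vertices that stick out of $W$ on no leg at $a$ is non-empty. Start with $W'=W$ and, as long as possible, delete from $W'$ a vertex outside $M$ that sticks out of $W'$ on no leg at $b$. At the end, each vertex of $W'\setminus M$ sticks out of $W'$ on a leg at $b$. It also does so on a leg at $a$, because $M\subseteq W'$. Claim~\ref{claim:star} for $b$ and $W'$ therefore yields a vertex of $M$ that sticks out of $W'$ on at most one leg at $b$. Pick this vertex, and remove only it from $W$. In both cases the picked vertex needs at most one leg at $a$.

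Let $U\subseteq Y$ be non-empty, with $<_a$-least vertex $x$. Then
\begin{itemize}
\item[(i)] $x$ sticks out of $U$ on at most one leg at $b$, or
\item[(ii)] some vertex of $U$ sticks out of $U$ on no leg at $b$.
\end{itemize}
Indeed, we had $U\subseteq W$ when $x$ was picked. If $x$ was picked by the first rule, or if $U\subseteq W'$, then (i) holds. Otherwise the first vertex of $U$ that was deleted from $W'$ satisfies (ii).

We now build $<_b$ from its least element. Let $U$ be the set of remaining vertices. If (i) holds, pick the $<_a$-least vertex of $U$. Otherwise pick the $<_a$-least vertex among those satisfying (ii). Each vertex then needs at most one leg at $b$. If $x$ needs one, it was picked by (i), so $x<_b y$ implies $x<_a y$.

Suppose that $x$ needs a leg at $a$, and let $x<_a y$. In the construction of $<_a$, the vertex $x$ was picked by the first rule, so $\rho_i(x)\leq\rho_i(y)$ for every leg $i$ at $b$. If $y<_b x$, then $y$ was picked by (ii) while $x$ was present. But then $x$ also satisfied (ii), contradicting the choice of $y$. Hence $x<_b y$. Finally, if $x$ also needed a leg at $b$, we would have $\{y:y\geq_a x\}=\{y:y\geq_b x\}$, and $x$ would stick out of this set on two legs. This contradicts the first rule.
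\end{claimproof}

We will identify the edge $ab$ of the host with $[0,1]$, and the ball of $x\in Y$ will meet this edge in $[-\alpha(x),\beta(x)]\cap[0,1]$. The next claim provides these numbers. It is akin to Roberts' theorem that proper interval graphs are unit interval graphs~\cite{Roberts}.

\begin{claim}\label{claim:numbers}
There are maps $\alpha,\beta:Y\to\bR$, strictly increasing for $<_a$ and $<_b$ respectively, with $\alpha\leq\beta\leq\alpha+2$. Moreover, $\beta(x)=\alpha(x)$ if $x$ needs a leg at $a$, and $\beta(x)=\alpha(x)+2$ if $x$ needs a leg at $b$.
\end{claim}
\begin{claimproof}
Let $y_1<_b\dots<_b y_m$ be the vertices of $Y$ and let $\pi(j)$ be the rank of $y_j$ in $<_a$. Put
\[
\varphi(j)=\max_{l\leq j}\pi(l)+\frac{j}{m+1},\qquad \psi(j)=\min_{l\geq j}\pi(l)-\frac{m+1-j}{m+1},
\]
but omit the fraction in $\varphi(j)$ if $y_j$ needs a leg at $a$, and the one in $\psi(j)$ if $y_j$ needs a leg at $b$. By Claim~\ref{claim:orders}, in the first case $\varphi(j)=\pi(j)>\pi(l)$ for all $l<j$, and in the second case $\psi(j)=\pi(j)<\pi(l)$ for all $l>j$. It follows that $\varphi$ and $\psi$ are strictly increasing. Also $\psi\leq\pi\leq\varphi$, and $\psi<\varphi$ since at most one fraction is omitted for each $j$.

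Extend $\varphi$ and $\psi$ to $\bR$ by linear interpolation, with slope $1$ outside $[1,m]$. Then $\sigma=\psi^{-1}\circ\varphi$ is an increasing bijection of $\bR$ with $\sigma(t)>t$ for all $t$, so the intervals $[\sigma^{l}(0),\sigma^{l+1}(0))$, $l\in\mathbb Z$, partition $\bR$. Map $[0,\sigma(0))$ linearly onto $[0,2)$, and extend this to an increasing bijection $g$ of $\bR$ by the rule $g(\sigma(t))=g(t)+2$. Put
\[
\alpha(y_j)=g(\psi^{-1}(\pi(j))),\qquad \beta(y_j)=g(j)+2 .
\]
We have $j\leq\psi^{-1}(\pi(j))\leq\sigma(j)$, with equality on the left if $y_j$ needs a leg at $b$ and on the right if it needs a leg at $a$. Applying $g$ proves the claim.
\end{claimproof}

Next we adjust $\alpha$ and $\beta$ to the middle. Let $\first(x)$ and $\last(x)$ be the least and the greatest $j$ with $x\in X_{t_j}$. A vertex that needed one empty leg would need two, so no vertex does. Hence
\begin{equation}\label{eq:mono}
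\first(x)<\first(y)\Rightarrow\alpha(x)>\alpha(y),\qquad \last(x)<\last(y)\Rightarrow\beta(x)<\beta(y).
\end{equation}
We show that we may assume
\begin{equation}\label{eq:middle}
\begin{aligned}
&\alpha(x)\geq0\text{ if }x\in X_a, &\quad& 0\leq\alpha(x)+\tfrac{\first(x)}{k}<\tfrac1{2k}\text{ otherwise},\\
&\beta(x)\geq1\text{ if }x\in X_b, && 0\leq\beta(x)-\tfrac{\last(x)}{k}<\tfrac1{2k}\text{ otherwise}.
\end{aligned}
\end{equation}
The properties in Claim~\ref{claim:numbers} survive if we compose both $\alpha$ and $\beta$ with an increasing bijection $\chi$ of $\bR$ satisfying $\chi(t+2)=\chi(t)+2$. If $X_a=X_b$, then $Y=X_a$ and a translation suffices. Otherwise, let $A=\min\alpha(X_a)$ and $B=\min\beta(X_b)$. As $X_{t_0}\not\subseteq X_{t_1}$, the vertex minimizing $\beta$ has $\last=0$ by \eqref{eq:mono}. It is thus in $X_a$, which gives $\min\beta\geq A$. Likewise the vertex minimizing $\alpha$ has $\first=k$ and is in $X_b$, which gives $\min\alpha\geq B-2$. Together with \eqref{eq:mono}, we get
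\[
\alpha(Y\setminus X_a)\subseteq[B-2,A),\qquad \beta(Y\setminus X_b)\subseteq[A,B).
\]
These two intervals are non-empty and form one period, on which $\chi$ can be chosen freely. Send $B-2,A,B$ to $-1,0,1$, and send the finitely many values above into the ranges required by \eqref{eq:middle}. By \eqref{eq:mono} these ranges come in the right order. A value equal to $B-2$ or $A$ belongs to one of the two minimizers, whose ranges start at $-1$ and $0$. So $\chi$ exists.

Place $t_j$ at the point $j/k$ of the edge $ab$. Give $x\in Y$ the center $(\beta(x)-\alpha(x))/2\in[0,1]$ and the radius $(\alpha(x)+\beta(x))/2$. By \eqref{eq:middle}, the radius is non-negative, $B_x$ contains $t_j$ iff $x\in X_{t_j}$, and the balls of non-adjacent vertices of $Y$ do not meet on the edge $ab$. By the Helly property they do not meet at all. Note that $f_x(a)=\alpha(x)$ and $f_x(b)=\beta(x)-1$, so $f_x(h)$ is strictly increasing for $<_h$.

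It remains to treat each non-empty leg $i$, say at $h$. For $x\in X_h$, the ball $B_x$ covers an initial part of $i$ of length $\lambda_i(x)=f_x(h)$. If $x$ needs $i$, then its center is $h$. We slide this center into $i$ and increase the radius by the same amount, which changes nothing outside $i$, until
\[
\lambda_i(x)=\max\{f_y(h) : y\in Y,\ \rho_i(y)\leq\rho_i(x)\}+\varepsilon\rho_i(x).
\]
For small $\varepsilon>0$ and all $x,y\in X_h$, we now have $\lambda_i(x)>\lambda_i(y)$ whenever $\rho_i(x)>\rho_i(y)$. If $x$ needs $i$, this follows from the formula. If not, it holds because $f_x(h)>f_z(h)$ for all $z$ with $\rho_i(z)<\rho_i(x)$.

The intersections of $X_h$ with the bags of $i$ are nested proper subsets of $X_h$, defined by thresholds on $\rho_i$. We can therefore place the nodes of $i$ in order at distinct points of the leg, so that the ball of $x\in X_h$ contains a node iff $x$ is in its bag. The balls of $Y\setminus X_h$ miss this leg. A vertex outside $Y$ has all its bags on one leg, and we give it the segment spanned by their nodes. A ball of $Y$ that meets such a segment contains its end nearest to the hub. Hence two balls meet iff their vertices share a bag, and we have a NeS model of $G$.
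\end{proof}

We now turn to the algorithm. The first task is to describe good permutations by sets from a small family. Let $\cF$ consist of $\emptyset$ and all sets $K\cap K'$, where $K,K'$ are maximal cliques, possibly equal.

\begin{definition}[Filtration, bundle]
A \emph{step} at $h$ is a pair $(W,W')$ of sets of $\cF$ with $W'\subsetneq W\subseteq X_h$. For each $x\in X_h\setminus W'$, the maximal cliques that contain $x$ but not $W$ form a \emph{bundle} of the step. A \emph{filtration} at $h$ is a sequence of steps $(W_0,W_1),(W_1,W_2),\dots$ leading from $X_h$ to $\emptyset$. It is \emph{valid} for a reduced decomposition if each bundle of each of its steps lies in one component of $T-h$.
\end{definition}

\begin{lemma}\label{lem:filtration}
A reduced decomposition is good iff both hubs have a valid filtration.
\end{lemma}
\begin{proof}
($\Leftarrow$) List $W_0\setminus W_1$, then $W_1\setminus W_2$, and so on. A bag that contains $x\in W_{j-1}\setminus W_j$ and misses a later vertex is in the bundle of $x$ at the $j$-th step. So this permutation is good.

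($\Rightarrow$) Let $(x_1,\dots,x_s)$ be a good permutation at $h$. Let $U_i$ be the intersection of the maximal cliques containing $\{x_i,\dots,x_s\}$, and let $U_{s+1}=\emptyset$. By Theorem~\ref{thm:char} and Fact~\ref{fact:two}, these sets are in $\cF$. The pairs $(U_i,U_{i+1})$ with $U_i\neq U_{i+1}$ form a filtration. If $x_j\notin U_{i+1}$, then $j\leq i$, so a maximal clique that does not contain $U_i$ does not contain $\{x_j,\dots,x_s\}$. Thus the bundle of $x_j$ lies in one component of $T-h$.
\end{proof}

The second task is to describe the decompositions. Fix maximal cliques $X_a,X_b$ and let $Z=X_a\cup X_b$. A \emph{piece} is a component $C$ of $G-Z$ such that $N(C)\subseteq X_h$ for some hub $h$. The \emph{cliques of $C$} are the maximal cliques $K$ that meet $C$. Let $C^+=N(C)$ be the union of their traces $K\cap Z$, and let $C^-$ be the intersection of these traces. Let $G_0$ be obtained from $G$ by deleting all pieces. Its maximal cliques are exactly the maximal cliques of $G$ that meet no piece. We look for the following \emph{auxiliary paths}.
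\begin{itemize}
\item A clique path $\Pi$ of $G_0$ from $X_a$ to $X_b$. If $X_a=X_b$, we take $\Pi=(X_a,X_b)$. Let $I_h$ be the intersection of $X_h$ with its neighbor on $\Pi$.
\item For each piece $C$, a clique path of $G[X_h\cup C]$ starting with $X_h$, where $h$ is one hub with $C^+\subseteq X_h$. Let $\Pi_C$ be this path without $X_h$. Along $\Pi_C$ the traces decrease from $C^+$ to $C^-$.
\end{itemize}
Number the pieces $C_1,\dots,C_m$ by lexicographically non-increasing $(|C^+|,|C^-|)$. Write $C_i\succ C_j$ if $i<j$ and $C_j^+\subseteq C_i^-$. This is a partial order. Two distinct pieces with $D^+\subseteq C^-$ are always comparable, because $D$ can be numbered before $C$ only if $C^+=C^-=D^+=D^-$.

\begin{definition}[Arrangement]
The \emph{lanes} at $h$ are the available legs at $h$ and one more lane $M_h$. A lane at $h$ \emph{accepts} a piece $C$ if $C^+\subseteq X_h$ and, in the case of $M_h$, also $I_h\subseteq C^-$. An \emph{arrangement} assigns each piece to a lane that accepts it, so that the pieces of each lane form a chain for $\succ$.
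\end{definition}

Given an arrangement, concatenate the paths $\Pi_C$ of each lane in decreasing order. Attach the legs to their hubs, and let the middle consist of $X_a$, the lane $M_a$, the interior of $\Pi$, the lane $M_b$ reversed, and $X_b$. A vertex of $X_h$ occupies an initial part of each lane at $h$, and all of $M_h$ if it continues along $\Pi$. So this is a reduced decomposition. We call the arrangement \emph{good} if this decomposition is good.

\begin{lemma}\label{lem:arrangement}
If $G$ has a good reduced $(p,q)$-decomposition with hub bags $X_a,X_b$, then the auxiliary paths exist, and for any choice of them there is a good arrangement.
\end{lemma}
\begin{proof}
The bags meeting a component of $G-Z$ form a subtree that avoids the hubs, that is, a subpath of a leg or of the middle. Reading this subpath away from a hub shows that the paths $\Pi_C$ exist. A bag on a leg at $h$ is not contained in $X_h$, and its trace on $Z$ is contained in $X_h$. So the legs carry only cliques of pieces. The maximal cliques of $G_0$ thus lie in the middle, and $\Pi$ exists.

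Assign each piece on a leg to that leg. Assign each piece $C$ in the middle to some $M_h$ with $C^+\subseteq X_h$. If there is such a piece, then $X_a\neq X_b$. The graph $G_0-X_h$ is connected, because each component of $G-Z$ that is not a piece has a neighbor in the clique $X_{\bar h}\setminus X_h$. The bags meeting $G_0-X_h$ therefore form a subtree. It contains every maximal clique of $G_0$ except $X_h$, and no clique of $C$. So $C$ lies between $X_h$ and all the other maximal cliques of $G_0$, and $I_h\subseteq C^-$.

In each lane at $h$ the traces decrease away from $h$, so we have an arrangement. Its decomposition has the same bags as the given one on each leg and in the middle. Hence it is good.
\end{proof}

The last task is to search for an arrangement and two filtrations at once. Let $q$ be finite. If $p$ is finite, all $\kappa=p+q+2$ lanes are \emph{tracked}. If $p=\infty$, all legs at $a$ get the common name $\free$, and the other $\kappa=q+2$ lanes are tracked. The \emph{direction} $\dir_h(\ell)$ of a lane $\ell$ is its name if $\ell$ is a leg at $h$, and the symbol $\inn$ otherwise.

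A piece $C$ is \emph{active} at a step $(W,W')$ at $h$ if $W\not\subseteq C^-$ and $C^+\cap X_h\not\subseteq W'$. Every piece with a clique in a bundle of the step is active. Two pieces are \emph{linked} if some bundle of the step contains a clique of each. The \emph{blocks} of the step are the connected components of this relation on the active pieces.

\begin{fact}\label{fact:active}
Consider a filtration at $h$.
\begin{enumerate}
\item\label{it:interval} The steps at which a given piece is active are consecutive.
\item\label{it:linked} Two comparable pieces that are active at the same step are linked at that step.
\item\label{it:time} If $\emptyset\neq C^+\subseteq X_h$ and $C$ is active at some step, then $C$ is active at the step $(W,W')$ with $|W'|<|C^+|\leq|W|$.
\end{enumerate}
\end{fact}
\begin{proof}
The first condition for being active holds on a prefix of the filtration and the second on a suffix, which proves (\ref{it:interval}). For (\ref{it:linked}), let $C\succ D$ and take $x\in(D^+\cap X_h)\setminus W'$. Since $D^+\subseteq C^-$ and $W\not\subseteq C^-$, the bundle of $x$ contains the last clique of $\Pi_C$ and the first clique of $\Pi_D$. In (\ref{it:time}) we have $C^+\not\subseteq W'$. If $W\subseteq C^-$, then $C^-=C^+=W$ and $C$ is never active.
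\end{proof}

\begin{definition}[Labeling]
A \emph{labeling} of a step at $h$ gives each active piece a direction at $h$, is constant on blocks, and satisfies:
\begin{enumerate}
\item $C$ has label $\inn$ if $C^+\not\subseteq X_h$, or if some bundle of the step contains both a clique of $C$ and a maximal clique of $G_0$.
\item Every block with label $\free$ is a chain.
\item With at most $\kappa$ exceptions, all blocks have the same label.
\end{enumerate}
\end{definition}

\noindent{\bf Algorithm 1.} Reject if $G$ is not chordal. For every pair $X_a,X_b$ of maximal cliques whose auxiliary paths exist, build the following directed graph.

A \emph{state} consists of a number $j\in\{0,\dots,m\}$ of placed pieces, the last piece (if any) of each tracked lane, and for each hub $h$ a step $(W_h,W_h')$ with a labeling. A state is \emph{initial} if $j=0$, no lane has a last piece, and $W_h=X_h$ for both hubs. It is \emph{final} if $j=m$ and $W'_a=W'_b=\emptyset$. There are two kinds of arcs.
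\begin{itemize}
\item \emph{Advance at $h$.} Replace the step at $h$ by a step $(W'_h,W''_h)$, with a labeling that agrees with the old one on the pieces active at both steps.
\item \emph{Place $C=C_{j+1}$.} Choose a lane $\ell$, tracked or $\free$, that accepts $C$. If $\ell$ is tracked, require $D\succ C$ for its last piece $D$ (if any), and make $C$ its last piece. For each hub $h$ with $\emptyset\neq C^+\subseteq X_h$, require that $|W_h'|<|C^+|\leq|W_h|$, and that $C$ has label $\dir_h(\ell)$ if it is active at this step. Increase $j$ by one.
\end{itemize}
Accept iff, for some pair $X_a,X_b$, a final state can be reached from an initial state.

\begin{lemma}\label{lem:sound}
If Algorithm 1 accepts, then $G$ has a good arrangement.
\end{lemma}
\begin{proof}
A path from an initial to a final state gives two filtrations and a lane name for each piece. The pieces of each tracked lane form a chain. By Fact~\ref{fact:active}(\ref{it:interval}), a piece $C$ has the same label at all steps at $h$ where it is active. This label is the direction of its lane. Indeed, if $C^+\not\subseteq X_h$, then both are $\inn$. If $C^+=\emptyset$, then $C$ is never active. Otherwise the equality was checked when $C$ was placed, by Fact~\ref{fact:active}(\ref{it:time}). So all cliques of a bundle have the same direction, where those of $G_0$ have direction $\inn$. If $p$ is finite, both filtrations are valid and we are done by Lemma~\ref{lem:filtration}.

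If $p=\infty$, we still have to distribute the $\free$ pieces over legs. Define a graph $J$ on these pieces by joining two of them if they share a block at some step of the filtration $(W_0,W_1),(W_1,W_2),\dots$ at $a$. Adjacent pieces are comparable, since $\free$ blocks are chains. Let $C$ share a block with $D$ at step $i$, and with $E\neq D$ at step $j\geq i$.
\begin{itemize}
\item If $C\succ D$ and $C\succ E$, then $D$ is active at step $j$, because $W_{j-1}\not\subseteq C^-\supseteq D^-$ and $D^+\not\subseteq W_i\supseteq W_j$.
\item If $D\succ C$ and $E\succ C$, then $E$ is active at step $i$, because $W_{i-1}\supseteq W_{j-1}\not\subseteq E^-$ and $E^+\supseteq C^+\not\subseteq W_i$.
\end{itemize}
In both cases $D$ and $E$ are adjacent in $J$, by Fact~\ref{fact:active}(\ref{it:linked}). So shortest paths of $J$ are monotone for $\succ$, and each component of $J$ is a chain. Give each component its own leg at $a$. Every bundle at $a$ with direction $\free$ now lies on one leg, so both filtrations are valid.
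\end{proof}

\begin{lemma}\label{lem:complete}
If $G$ has a good arrangement, then Algorithm 1 accepts.
\end{lemma}
\begin{proof}
Take valid filtrations from Lemma~\ref{lem:filtration}, and label each active piece by the direction of its lane. By validity, each block lies in one component of $T-h$, and the first two conditions of a labeling hold. By Fact~\ref{fact:active}(\ref{it:linked}), each tracked lane meets at most one block. The remaining blocks lie on $\free$ legs and so have a common label. Thus the third condition holds too. Place the pieces in order, advancing each filtration as far as the next placement requires. This is possible because $|C_j^+|$ is non-increasing. Then advance both filtrations to their last steps.
\end{proof}

\begin{theorem}\label{thm:algo}
For all fixed $p,q\geq1$, Algorithm 1 recognizes $\NeS(S_{p,q})$ in time $n^{O(p+q)}$ and $\NeS(S_{\infty,q})$ in time $n^{O(q)}$.
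\end{theorem}
\begin{proof}
Correctness follows from Theorem~\ref{thm:char} and Lemmas~\ref{lem:arrangement}, \ref{lem:sound} and~\ref{lem:complete}. There are at most $n^2$ pairs $X_a,X_b$, at most $n$ pieces, and $O(n^4)$ steps. By the third condition on labelings, each step has $n^{O(\kappa)}$ labelings, and they can be listed within that time. So there are $n^{O(\kappa)}$ states, and each arc can be tested in polynomial time.
\end{proof}

\section{Hard NeS models}

All our reductions use graphs of the following kind.

\begin{definition}[Observer system]
An \emph{observer system} consists of a finite set $X$ and a family of \emph{observers}, each carrying a non-empty chain of subsets of $X$. We write $y<_C x$ if some set of the observer $C$ contains $x$ but not $y$. The \emph{graph of the system} consists of the clique $X$ and, for each observer $C$, a clique with one vertex $v_{C,S}$ for each set $S$ of $C$. The only other edges join $v_{C,S}$ to the elements of $S$.
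\end{definition}

In a NeS model of this graph, we fix for each observer $C$ a point $e_C$ common to the balls of its vertices.

\begin{lemma}\label{lem:observe}
In every NeS model of the graph of a system, $y<_C x$ implies $f_y(e_C)<f_x(e_C)$.
\end{lemma}
\begin{proof}
Let $S$ be a set of $C$ with $x\in S$ and $y\notin S$. The ball $B$ of $v_{C,S}$ is disjoint from $B_y$. Let $g$ be its point nearest to $B_y$. As $B_x$ meets both $B$ and $B_y$, it contains $g$. Hence $f_y(e_C)=f_y(g)-d(g,e_C)<f_x(g)-d(g,e_C)\leq f_x(e_C)$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $(B_x)_{x\in X}$ be balls in a tree, each containing all internal nodes. Suppose that the observers are given pairwise disjoint segments of legs, and that for each set $S$ of each observer $C$ there is a point $p$ in the segment of $C$ with $S=\{x : p\in B_x\}$. Then the graph of the system has a NeS model on this tree.
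\end{lemma}
\begin{proof}
Let the ball of $v_{C,S}$ be the part of the segment of $C$ from $p$ outwards. Each $B_x$ covers an initial part of each leg, so it meets this ball iff it contains $p$.
\end{proof}

We start with two branching nodes. The source of hardness is the choice of which two observers share a leg.

\begin{theorem}\label{thm:hard2}
Recognizing $\NeS(S_{\infty,\infty})$ is NP-hard.
\end{theorem}
\begin{proof}
We reduce from the NP-complete problem of $2$-coloring the vertices of a $3$-uniform hypergraph with no monochromatic triple~\cite{Lovasz}. The system is a sequence of gadgets. A gadget $(D_1,D_2\,|\,D_3,D_4)$ has its own elements, and it contributes sets to the four observers $D_i$. To each set listed below we add all elements of all later gadgets, so the sets of each observer form a chain.
\begin{itemize}
\item A \emph{soft} gadget has elements $x,y$. It gives $\{x\}$ to $D_1,D_2$ and $\{y\}$ to $D_3,D_4$.
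\item A \emph{rigid} gadget has elements $x,y,z_1,\dots,z_4$. It gives $\{z_i,x,y\}$ and $\{z_i\}$ to $D_i$, and also $\{z_i,x\}$ if $i\leq2$ or $\{z_i,y\}$ if $i\geq3$.
\end{itemize}
Each vertex $v$ of the hypergraph has observers $A_v,A_v',\bar A_v,\bar A_v'$. Each triple $(u,v,w)$ has its own observers $C_1,\dots,C_4$ and five consecutive gadgets
\begin{gather*}
(C_1,A_u\,|\,\bar A_u,\bar A_u'),\quad (C_3,A_v\,|\,\bar A_v,\bar A_v'),\quad (C_1,C_2\,|\,C_3,C_4),\\
(C_2,\bar A_v\,|\,A_v,A_v'),\quad (C_4,\bar A_w\,|\,A_w,A_w').
\end{gather*}
The third is soft and the others are rigid. Observers that receive no set are dropped.

Suppose that the graph of the system has a NeS model on a double star. Let the \emph{side} of an observer $D$ be the projection of $e_D$ on the edge $ab$. In each gadget, the paths $[e_{D_1},e_{D_2}]$ and $[e_{D_3},e_{D_4}]$ are disjoint, by Lemma~\ref{lem:observe} and Fact~\ref{fact:half} applied to $x,y$. In a rigid gadget, the same argument for $x,z_i$ shows that $e_{D_i}$ is outside the subtree spanned by the other three points. The four points then span a tree with four leaves and two branching nodes, which must be the hubs. So one hub is the side of $D_1,D_2$ and the other is the side of $D_3,D_4$.

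Color $v$ by the side of $A_v$. For a triple $(u,v,w)$, the two paths of the soft gadget cannot both contain the edge $ab$. So $C_1,C_2$ have the same side, or $C_3,C_4$ do. In the first case $u$ and $v$ have different colors, and in the second case $v$ and $w$ do.

Conversely, take a proper coloring with colors $a,b$. Put $A_v,A_v'$ on the side given by the color of $v$, put $\bar A_v,\bar A_v'$ on the other side, and put each $C_i$ on the side dictated by its rigid gadget. For each triple, one of the pairs $C_1,C_2$ and $C_3,C_4$ has equal sides, and we let one such pair share a leg. Every other observer gets a leg of its own. The edge $ab$ has length $1$, and positions on a leg are measured from its hub.

If the $j$-th gadget is rigid, center $x$ at the hub of $D_1$ and $y$ at the other hub, both with radius $10j+4$. Center $z_i$ on the leg of $D_i$, so that it reaches $10j+6$ on this leg and $10j+1$ or $10j$ on all others. The three sets of $D_i$ appear at positions $10j+3$, $10j+4$ and $10j+5$. If the $j$-th gadget is soft, assume by symmetry that $C_1,C_2$ share a leg. Let $x$ reach $10j+6$ on this leg and $10j+1$ or $10j$ on all others, and center $y$ at $a$ with radius $10j+4$. Use position $10j+5$ for $C_1$, position $10j+6$ for $C_2$, and position $10j+3$ for $C_3$ and $C_4$. As $C_1$ occurs in no later gadget and $C_2$ in no earlier one, their segments are disjoint. Lemma~\ref{lem:realize} gives a NeS model.
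\end{proof}

The graph of a single rigid gadget is in $\NeS(S_{2,2})$ but has no star NeS model. So Theorem~\ref{thm:algo} covers strictly more graphs than the star case.

With three branching nodes, lengths start to matter. In the next reduction, each variable has two observers that occupy two legs in either order. The order shifts certain balls by one unit, and these shifts are added up along wires.

Let $F$ be the tree with a path of three branching nodes $a,m,b$, with two legs at $a$, one at $m$ and two at $b$.

\begin{theorem}\label{thm:hard3}
Given a 3-CNF formula $\Phi$, one can compute in polynomial time a graph that is in $\NeS(F)$ if $\Phi$ is satisfiable, and is not a leaf power otherwise.
\end{theorem}
\begin{proof}
Let the variables be $1,\dots,N$. We may assume that no clause mentions a variable twice. The observers are $L,O,R$, and two observers $P_k,Q_k$ for each \emph{round} $k\in\{0,\dots,N+1\}$.

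Each clause $\Gamma$ has two \emph{pairs of wires} $(\Gamma,+)$ and $(\Gamma,-)$. Each pair consists of a \emph{slow} and a \emph{fast} wire. We number all pairs from $1$ to $J$. A wire is a sequence of its own elements
\[
x_0,\ z_0,\ x_1,\ z_1,\ \dots,\ z_{N+1},\ x_{N+2}.
\]
The \emph{natural order} of a fast wire is the one displayed, and that of a slow wire is the reverse. The set $X$ consists of the elements of all wires and of further elements $y_0,\dots,y_{N+2}$ and $\omega$.

In each round $k$, each wire has a \emph{reader} in $\{P_k,Q_k\}$.
\begin{itemize}
\item In $(\Gamma,+)$, the slow wire is read by $P_0$ and $Q_{N+1}$, and the fast wire by $Q_0$ and $P_{N+1}$. In $(\Gamma,-)$ it is the other way around.
\item For $k\in[N]$, all wires of $\Gamma$ are read by $Q_k$ if $\Gamma$ contains variable $k$ negated, and by $P_k$ otherwise.
\end{itemize}
If variable $k$ occurs in $\Gamma$, then the element $z_k$ of each fast wire of $\Gamma$ is \emph{special}. Its \emph{anchor} is the one of $P_k,Q_k$ that does not read the wire. All other elements $z_k$ are \emph{ordinary} and have anchor $R$.

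For each pair and each \emph{level} $k\in\{0,\dots,N+2\}$ we declare one wire to be \emph{lower}. In $(\Gamma,+)$ the slow wire is lower at level $0$ only. In $(\Gamma,-)$ it is lower at all levels except $N+2$.

We describe each observer by an ordered partition of $X$, from bottom to top. Its sets are the unions of all classes above a given class other than the top one.
\begin{itemize}
\item $L$ has three classes: all $z_k$, then $\omega$, then all $x_k$ and $y_k$.
\item $R$ has two classes. The top one consists of the ordinary elements.
\item $O$ has singleton classes, and lists the levels in order and then $\omega$. At level $k$ it lists the pairs in order and then $y_k$. For a pair it lists $x_k,z_k$ of the lower wire and then those of the other wire, each in natural order. (There is no $z_{N+2}$.)
\item An observer $C\in\{P_k,Q_k\}$ has as its bottom class all $x_i,y_i$ with $i\leq k$ and all $z_i$ with $i<k$. Next come, pair by pair, the elements $z_k$ and $x_{k+1}$, except those with anchor $C$. Then comes $\{y_{k+1}\}$, and all remaining elements form the top class. The elements of one pair are arranged as follows.
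\begin{itemize}
\item If $C$ reads neither wire, they form one class.
\item If $C$ reads both wires, they form singletons. The wire that is lower at level $k+1$ comes first, and each wire is in natural order.
\item If $C$ reads just one wire, so that $k\in\{0,N+1\}$, the two elements of this wire form singletons in natural order. The element $z_k$ of the other wire goes below both if its wire is lower at level $k$, and above both otherwise. The same rule with level $k+1$ applies to $x_{k+1}$. If these two go to the same side, they form one class.
\end{itemize}
\end{itemize}
Let $G$ be the graph of this system.

\medskip\noindent\emph{If $G$ is a leaf power, then $\Phi$ is satisfiable.}
Take a NeS model of $G$ on any tree, and write $C$ for the point $e_C$. Let $\gp{p}{p'}$ be the length of $[L,p]\cap[L,p']$. For any three points, the two smallest of the three values $\gp{\cdot}{\cdot}$ are equal. For $v\in X$ put
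\[
t_C(v)=f_v(C)+d(L,C)=f_v(L)+2\gp{c_v}{C},\qquad t(v)=t_O(v).
\]
By Lemma~\ref{lem:observe}, $u<_C v$ implies $t_C(u)<t_C(v)$.

Let $C\in\{P_k,Q_k\}$, and let $v$ be $y_k$ or some $x_{k+1}$. Then $v$ is above $\omega$ for $L$, and below $\omega$ for $O$ and $C$. By Fact~\ref{fact:half}, the paths $[L,c_v]$ and $[O,C]$ are disjoint. Hence $\gp{c_v}{C}=\gp{c_v}{O}$, that is,
\begin{equation}\label{eq:left}
t_C(v)=t(v).
\end{equation}
Now let $z=z_k$ have reader $C$ and anchor $E$. Let $u=\omega$ if $z$ is ordinary and $u=y_{k+1}$ if it is special. Then $z$ is above $u$ for $E$, and below $u$ for $L$, $O$ and $C$. By Fact~\ref{fact:half}, the path $[c_z,E]$ avoids both $[L,O]$ and $[L,C]$. Hence
\begin{equation}\label{eq:shift}
t_C(z)=t(z)+\delta(z),\qquad\text{where }\delta(z)=2\gp{E}{C}-2\gp{E}{O}.
\end{equation}
If $z$ is ordinary, $\delta(z)$ equals $\pi(C):=2\gp{R}{C}-2\gp{R}{O}$. If $z$ is special, then $z<_O y_k<_C z$ gives $\delta(z)>0$ by \eqref{eq:left} and \eqref{eq:shift}. This forces $\gp{P_k}{O}=\gp{Q_k}{O}$. So all special elements of round $k$ have the same shift $\mu_k=2\gp{P_k}{Q_k}-2\gp{P_k}{O}>0$. For every variable $k$ that occurs in $\Phi$ we have
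\begin{equation}\label{eq:min}
\min\{\pi(P_k),\pi(Q_k)\}\leq\mu_k .
\end{equation}
Indeed, if $\gp{R}{O}<\gp{P_k}{O}$, then $\gp{R}{P_k}=\gp{R}{O}$ and $\pi(P_k)=0$. Otherwise \eqref{eq:min} follows from $\min\{\gp{R}{P_k},\gp{R}{Q_k}\}\leq\gp{P_k}{Q_k}$.

The observer $O$ ranks $x_k,z_k$ of a wire in natural order, and the reader does the same for $z_k,x_{k+1}$. By \eqref{eq:left} and \eqref{eq:shift}, the difference $t(x_{k+1})-t(x_k)$ is thus more than $\delta(z_k)$ on a fast wire, and less than $\delta(z_k)$ on a slow wire. In each pair, $O$ ranks the slow wire below the fast one at level $0$, and above it at level $N+2$. So the shifts of the slow wire have a larger sum than those of the fast wire. For the pair $(\Gamma,\pm)$ this reads
\[
\pm\bigl(\pi(P_0)-\pi(Q_0)+\pi(Q_{N+1})-\pi(P_{N+1})\bigr)+\sum_{k\text{ occurs in }\Gamma}\bigl(\pi(C_k)-\mu_k\bigr)>0,
\]
where $C_k$ reads the wires of $\Gamma$ in round $k$. Adding the two inequalities shows that $\pi(C_k)>\mu_k$ for some variable $k$ of $\Gamma$. Set variable $k$ to true iff $\pi(P_k)>\mu_k$. By \eqref{eq:min}, the variable is false whenever $\pi(Q_k)>\mu_k$. So every clause is satisfied.

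\medskip\noindent\emph{If $\Phi$ is satisfiable, then $G\in\NeS(F)$.}
Fix a satisfying assignment, and let $\tau_\Gamma\in\{1,2,3\}$ be the number of true literals of $\Gamma$. Put $\Lambda=4(N+4)$, $\Delta=(J+2)\Lambda$ and $\eta=1/(100(N+2))$. Let $d(a,m)=\Delta/2$ and $d(m,b)=1/2$. Give the legs at $a$ to $L$ and $O$, and one leg at $b$ to $R$. Call the leg at $m$ the \emph{near} leg and the remaining leg at $b$ the \emph{far} leg. If $k\in\{0,N+1\}$ or variable $k$ is true, put $P_k$ on the far leg and $Q_k$ on the near leg. Otherwise exchange them.

We specify the ball of $v\in X$ by its center and by $t(v)=f_v(a)$. Positions on all legs are measured by the distance from $a$. The ball of $v$ reaches position $t(v)+2\lambda$ on a leg, where $\lambda$ is the length of the common part of the paths from $a$ to $c_v$ and to the end of the leg.

Center $\omega$ at $a$. Center all $x_k$ and $y_k$ very far out on the leg of $L$, and all ordinary elements very far out on the leg of $R$. Center each special element on the leg of its anchor, at a point chosen below. Every $v$ then reaches $t(v)$ on the leg of $O$, and the elements $x_k,y_k,\omega$ also do so on the near and far legs. On the leg of its reader, $z_k$ reaches $t(z_k)+\delta(z_k)$. Here $\delta(z_k)=\Delta+1$ if $z_k$ is ordinary and its reader is on the far leg, and $\delta(z_k)=\Delta$ in all other cases.

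Let $t(y_k)=(k+1)\Delta+(J+1)\Lambda$ and $t(\omega)=(N+4)\Delta$. In the $j$-th pair, start the fast wire at $t(x_0)=\Delta+j\Lambda$. Start the slow wire lower by $1/2$ if the pair is $(\Gamma,+)$, and lower by $\tau_\Gamma-1/2$ if it is $(\Gamma,-)$. Continue by
\[
t(z_k)=t(x_k)\pm\eta,\qquad t(x_{k+1})=t(z_k)+\delta(z_k)\pm\eta,
\]
with $+$ on fast wires and $-$ on slow wires. Finally, choose the center of each special $z_k$ so that it reaches $t(y_{k+1})+1$ on the leg of its anchor. This is possible because that number exceeds $t(z_k)+\Delta+1$. All values of $t$ exceed $\Delta$, so all balls contain $a$, $m$ and $b$.

Let $g_k$ be $t(x_k)$ of the slow wire of a pair minus $t(x_k)$ of its fast wire. We neglect the terms in $\eta$, whose total effect is at most $1/25$. A round $k\in[N]$ increases this gap by $1$ if variable $k$ satisfies $\Gamma$, and leaves it unchanged otherwise. We obtain
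\[
\begin{array}{c|cccc}
 & g_0 & g_1 & g_{N+1} & g_{N+2}\\ \hline
(\Gamma,+) & -1/2 & 1/2 & 1/2+\tau_\Gamma & \tau_\Gamma-1/2\\
(\Gamma,-) & 1/2-\tau_\Gamma & -1/2-\tau_\Gamma & -1/2 & 1/2
\end{array}
\]
Since $\tau_\Gamma\geq 1$, at each level the wire declared lower has the smaller values of $t$, by more than $1/4$.

The values $t(x_k),t(z_k)$ of the $j$-th pair are within $\Lambda/4$ of $(k+1)\Delta+j\Lambda$. So the balls end in the prescribed order on the leg of $O$. They also do so on the legs of $L$ and $R$. On the leg of $C\in\{P_k,Q_k\}$, the bottom class reaches at most $t(y_k)+1$ and the top class at least $t(y_{k+1})+1$. The elements listed for the $j$-th pair end within $\Lambda/4$ of $(k+2)\Delta+j\Lambda$. If $C$ reads a wire, then its $z_k$ and $x_{k+1}$ end at distance $\eta$ from each other, in natural order. The two elements $x_{k+1}$ of a pair end more than $1/4$ apart, in the order of level $k+1$. In rounds $0$ and $N+1$ both elements $z_k$ are ordinary, so they end more than $1/4$ apart, in the order of level $k$.

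Hence all sets of $C$ appear in the segment $[t(y_k)+2,\,t(y_{k+1})+1]$ of its leg. These segments are disjoint for distinct rounds, and Lemma~\ref{lem:realize} applies.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\cH$ be any class of trees. Suppose that there is a constant $d$ such that every tree of $\cH$ has at most two branching nodes and at most one node of degree more than $d$. Then $\NeS(\cH)$ can be recognized in polynomial time. Otherwise, recognizing $\NeS(\cH)$ is NP-hard.
\end{theorem}
\begin{proof}
Suppose that a tree of $\cH$ has three branching nodes. Replacing one of them by their median if necessary, we may assume that they lie on a path. So the tree contains a subdivision of $F$. Then $\NeS(\cH)$ contains $\NeS(F)$ and consists of leaf powers, and Theorem~\ref{thm:hard3} applies.

Otherwise every tree of $\cH$ is, up to subdivision, some $S_{p,q}$ with $p\geq q$. If $q$ is unbounded, then $\NeS(\cH)=\NeS(S_{\infty,\infty})$ and Theorem~\ref{thm:hard2} applies. If $q$ is bounded, take for each value of $q$ the supremum of the values of $p$. Then $\NeS(\cH)$ is a finite union of classes covered by Theorem~\ref{thm:algo}.
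\end{proof}

\section{Non-linear leaf powers}

As in~\cite{BHTV}, leaf roots have rational weights in $[0,1]$. Let $\mathsf{LP}_k$ be the class of graphs with a leaf root whose internal nodes induce a tree with at most $k$ branching nodes. So $\mathsf{LP}_0$ is the class of linear leaf powers, and $\mathsf{LP}_1$ corresponds to subdivided stars.

A \emph{signed model} is defined by \eqref{eq:adj} with radii that may be negative. These are essentially the blue-red NeS models proposed in~\cite{BHTV}, with negative radii for the red vertices.

\begin{fact}\label{fact:signed}
A graph with at least three vertices is in $\mathsf{LP}_k$ iff it has a signed model on a tree with at most $k$ branching nodes.
\end{fact}
\begin{proof}
Given a leaf root, let $c_v$ be the neighbor of the leaf $v$, and let $r_v$ be $1/2$ minus the weight of $vc_v$. Delete the leaves and contract the edges of weight $0$, which does not increase the number of branching nodes. Conversely, take a rational signed model, restrict the host to the subtree spanned by the centers, and make the centers nodes. Scale so that all lengths and all $|r_v|$ are at most $1/2$. Attach each $v$ to $c_v$ by an edge of weight $1/2-r_v$.
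\end{proof}

\begin{theorem}\label{thm:roots}
For every $k\geq1$, recognizing $\mathsf{LP}_k$ is NP-complete.
\end{theorem}
\begin{proof}
Membership in NP follows as for NeS models. In a signed model, one of any two adjacent vertices has a non-negative radius. So a graph has a NeS model on a tree iff the graph obtained by doubling every vertex has a signed model on that tree. For $k\geq2$, the result now follows from Fact~\ref{fact:signed} and Theorem~\ref{thm:dichotomy}.

For $k=1$ we reduce from 3-SAT, with exactly three literals per clause. An \emph{occurrence} is a pair $o=(\Gamma,i)$ of a clause and an index $i\in[3]$, and $\lambda(o)$ is its literal. The set $X$ consists of elements $t_1,t_2,\omega$, an element $g_\Gamma$ for each clause, an element $g_o$ and a \emph{couple} $\{x_o,\bar x_o\}$ for each occurrence, and a couple $\{y_\lambda,y_{\neg\lambda}\}$ for each variable. We draw the \emph{arrows}
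\begin{equation}\label{eq:arrows}
g_\Gamma\to x_{\Gamma,1}\to x_{\Gamma,2}\to x_{\Gamma,3},\qquad g_o\to\bar x_o\to y_{\lambda(o)} .
\end{equation}
The \emph{terminals} are $t_1,t_2$ and all $g_\Gamma$, $x_{\Gamma,3}$, $g_o$ and $y_\lambda$. Give each $v\in X$ a \emph{time} $\tau(v)$, a positive multiple of $10$. Times are equal within couples and otherwise distinct, they increase along arrows, and $\omega$ comes last.

Each terminal $t$ has an observer $A_t$ with the set $\{t\}$. For $t\in\{t_1,t_2\}$, this observer also has the set $\{t\}\cup\{u:\tau(u)\geq\theta\}$ for every time $\theta$. Let $G'$ be the graph of this system. To obtain $G$, double every vertex of $G'$. Then, for each arrow $v\to w$, add a vertex $s_v$ adjacent to both copies of the elements of
\[
N_v=\{v,w\}\cup\{u\in X:\tau(u)>\tau(w)\}.
\]
We show that $G$ has a signed model on a star iff the formula is satisfiable.

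\medskip
($\Rightarrow$) Let $c$ be the center of the star. Keep a copy with non-negative radius of each doubled vertex. This gives a NeS model of $G'$. For a terminal $t$, write $e_t=e_{A_t}$ and $a_t=v_{A_t,\{t\}}$. The path $[e_t,e_{t'}]$ is covered by the balls of $a_t,t,t',a_{t'}$, so it avoids the ball of $a_{t''}$ for any third terminal $t''$. Thus no three of the points $e_t$ lie on a path, and they lie in distinct components of $\cT-c$.

In particular $c\in[e_{t_1},e_{t_2}]$. By Lemma~\ref{lem:observe} and Fact~\ref{fact:half}, for $u,u'\notin\{t_1,t_2\}$ we have
\begin{equation}\label{eq:time}
\tau(u)<\tau(u')\ \Rightarrow\ f_u(c)<f_{u'}(c).
\end{equation}
For a terminal $t\notin\{t_1,t_2\}$ we have $f_t(e_t)>f_\omega(e_t)$ and $f_t(c)<f_\omega(c)$. By Fact~\ref{fact:half}, $c_t$ is on the leg of $e_t$. So these terminals have their centers on distinct legs.

Call a member $w$ of a couple $\{w,w'\}$ \emph{chosen} if $f_w(c)>f_{w'}(c)$. Consider an arrow $v\to w$, and let $p$ be the center of $s_v$. By \eqref{eq:adj}, an element $u$ is in $N_v$ iff $f_u(p)\geq-r_{s_v}$. So $f_v(p)$ and $f_w(p)$ both exceed $f_{w'}(p)$. By \eqref{eq:time} and Fact~\ref{fact:half}, $c_v$ is on the leg of $p$. If $w$ is not chosen, then so is $c_w$.

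Each path in \eqref{eq:arrows} joins two terminals, so it has an arrow with a chosen head. Hence each clause has an occurrence $o$ with $x_o$ chosen. Then $\bar x_o$ is not chosen, and so $y_{\lambda(o)}$ is. The literals $\lambda$ with $y_\lambda$ chosen are consistent, and they satisfy every clause.

\medskip
($\Leftarrow$) Take a satisfying assignment and select one true occurrence in each clause. Declare chosen the element $x_o$ for each selected $o$, the element $\bar x_o$ for every other $o$, and the element $y_\lambda$ for each true $\lambda$. Keep only the arrows whose head is not chosen, and call the resulting components of $X$ \emph{groups}. A group with more than one element is one of the following:
\begin{itemize}
\item a proper subpath of the path of a clause;
\item a set $\{g_o,\bar x_o\}$ with $o$ selected;
\item the element $y_\lambda$ of a false literal, together with all $\bar x_o$ such that $\lambda(o)=\lambda$.
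\end{itemize}
No group has two terminals. Give each group its own leg of a star.

Let $\ell(v)=\tau(v)+2$ if $v$ is chosen, and $\ell(v)=\tau(v)$ otherwise. For an arrow $v\to w$, put $\theta_v=\tau(w)+1+1/\tau(v)$ if $w$ is chosen, and $\theta_v=\tau(w)+3+1/\tau(v)$ otherwise. The ball of $v$ reaches distance $\ell(v)$ from the center on all legs except that of its group. On that leg it reaches a common large distance if $v$ is a terminal, $\ell(\omega)$ if $v=\omega$, and $\theta_v$ otherwise. Lemma~\ref{lem:realize} extends these balls to a NeS model of $G'$ in which the balls of the observers avoid the center. Twins get equal balls.

For an arrow $v\to w$, center $s_v$ on the leg of $v$ at distance $(\theta_v-\ell(v))/2$, with radius $-(\theta_v+\ell(v))/2$. By \eqref{eq:adj}, every neighbor of $s_v$ then has a ball that contains the center of the star. So $s_v$ has no neighbor among the observers or the other vertices $s_{v'}$. Moreover, $u\in X$ is adjacent to $s_v$ iff $\ell(u)\geq\ell(v)$ and $u$ reaches $\theta_v$ on the leg of $v$.

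This condition holds for $v$, for $w$, and when $\tau(u)>\tau(w)$. It fails when $\tau(u)<\tau(v)$. Any other $u$ has $\tau(v)\leq\tau(u)\leq\tau(w)$ and $\ell(u)<\theta_v$, so it can satisfy the condition only if it is in the group of $v$. That happens only in a group of the third kind, with $u\to w$ and $\tau(u)>\tau(v)$. There $u$ reaches only $\theta_u<\theta_v$. So $s_v$ has the required neighbors, and we have a signed model of $G$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:dichotomy} settles the complexity of recognizing NeS models for every class of hosts. With at most two branching nodes the lengths impose no constraints beyond the two elimination orders, and the only difficulty is to distribute components over legs. With three branching nodes, the lengths make the problem hard even on a tree with five leaves. Counting branching nodes alone, and assuming $\mathrm{P}\neq\mathrm{NP}$, the star and linear cases of~\cite{BHTV} are exactly the tractable ones.

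Two questions are left open.
\begin{itemize}
\item Problem 1: is the recognition of $\NeS(S_{\infty,q})$ fixed-parameter tractable in $q$? Algorithm 1 stores one piece for each leg at $b$, so its exponent grows with $q$.
\item Problem 2: our classification of leaf roots is by the number of branching nodes only. What is the complexity of signed models on one fixed tree? A path is tractable by~\cite{BHTV}, and every tree with at least three branching nodes is hard by Theorem~\ref{thm:hard3}. Our reductions for one and two branching nodes use many legs. The smallest case they leave open is the star with three legs.
\end{itemize}

\end{document}
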